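\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Fractional $\theta$ dependence, volume independence, and adiabatic continuity in twisted Schwinger model at arbitrary fermion mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the charge-$q$ $N$-flavor Schwinger model on $\R\times S^1_L$ with the $\Z_N$ flavor twist. Its $Nq$-branch structure was derived by Misumi, Tanizaki and \"Unsal for a soft fermion mass on a small circle. We remove both restrictions by combining bosonization with correlation inequalities. The exact weight of one fractional instanton is shown to bound the splitting of the branches from below, whether or not instantons are dilute. This gives an explicit positive splitting for every mass, coupling, $L$, $N$ and $q$, so that the $\Z_{Nq}$ center symmetry is never broken at $\theta=0$. It also shows that the one-loop topological susceptibility is a lower bound on the exact one as $L\to\infty$, for every $N$. At large $N$ we derive a matching upper bound. It fixes the low-lying branches with a controlled error and establishes volume independence of the $\theta$ dependence. Finally, we prove adiabatic continuity for large but finite $N$: from the semiclassical regime to the volume-independent one, the vacuum changes branch only at $\theta=\pi$.
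}

\begin{document}
\maketitle

\section{Introduction and Summary}\label{sec:intro}

Compactification with a symmetry twist can turn a strongly coupled gauge theory into a dilute gas of fractional instantons~\cite{DU}. To learn about the original theory in this way, one needs adiabatic continuity: the vacuum found on a small circle must remain the vacuum when the circle grows and the gas becomes dense. This property is usually assumed, or tested numerically as in Ref.~\cite{HM}. Two-dimensional QED with massive fermions is a good place to try to prove it, because it has fractional instantons and is not exactly solvable.

Building on Ref.~\cite{SS}, Misumi, Tanizaki and \"Unsal~\cite{MTU} analyzed the charge-$q$ $N$-flavor Schwinger model with the $\Z_N$ flavor twist. In the massless theory they found $Nq$ vacua, required by an 't~Hooft anomaly. A small mass $m$ splits them into the branches
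\begin{equation}
E_k(\theta)\simeq-2m\,\rme^{-\pi/(Nm_\gamma L)}\cos\frac{\theta+2\pi k}{Nq},
\qquad m_\gamma^2=\frac{Nq^2e^2}{\pi}.
\label{eq:MTU}
\end{equation}
This formula is of first order in $m$, and its semiclassical derivation needs $Nm_\gamma L\ll1$. They also argued for large-$N$ volume independence from the flattening of the one-loop holonomy potential. That regime lies outside the range of \eqref{eq:MTU}.

Other controlled treatments of the massive model use light fermions~\cite{FS,HHI}, or combine weak- and strong-coupling analyses with numerics, as in the recent study of two flavors~\cite{Cuomo}. Closest to our aim is Ref.~\cite{Sul}, which obtains volume independence of the twisted $\mathbb{C}P^{N-1}$ model from the large-$N$ saddle and infers continuity from the resulting effective quantum mechanics. Such arguments come without error estimates. They are also delicate for the distant branches, $k=O(N)$, where the saddle of that model can give spurious low energies~\cite{HU}.

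In this paper, we bound all the branches at arbitrary $m>0$. We write
\begin{equation}
\ell=NL,\qquad
\chi_*=\frac{e^2}{4\pi^2}\,\frac{1}{1+m_\gamma^2/6m^2},\qquad
\kappa=N^2q^2L\chi_*=\frac{\ell}{4\pi}\Bigl(\frac1{m_\gamma^2}+\frac1{6m^2}\Bigr)^{-1}.
\label{eq:defs}
\end{equation}
Here $\chi_*$ is the topological susceptibility on $\R^2$ with the one-loop vacuum polarization included. The main results of each section are as follows.

In Secs.~\ref{sec:model} and~\ref{sec:ineq}, we show that the exact branch energies are values of a single even $2\pi$-periodic function,
\begin{equation}
E_k(\theta)-E_0(0)=\ve\Bigl(\frac{\theta+2\pi k}{Nq}\Bigr),
\label{eq:branches}
\end{equation}
which is non-decreasing in $m$ and in $e$. We then derive an inequality between the $\theta$ dependence and the exact weight of one fractional instanton.

In Sec.~\ref{sec:lower}, we estimate that weight. Let $W=\int_{\R}\frac{\diff p}{\pi}\ln(1+\rme^{-\ell\sqrt{p^2+m^2}})$, and choose any $T,T_0>0$ for which
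\begin{equation}
r_*=\exp\Bigl(-\frac1{2\kappa T}-WT\Bigr)-4(1+m\ell)\,\rme^{-mT_0}
\label{eq:rstar}
\end{equation}
is positive. This is always possible by taking $T_0$ large. Then, for all $N,q\ge1$ and $m,e,L>0$,
\begin{equation}
\boxed{\;\ve(\vt)\ \ge\ \frac1{T+2T_0}\arcsinh\Bigl(\frac{2r_*}{1-r_*^2}\sin^2\frac\vt2\Bigr).\;}
\label{eq:main}
\end{equation}
In particular, $k=0$ is strictly the lowest branch at $\theta=0$ for every mass and circumference. Moreover, the exact susceptibility $\chi(L)$ satisfies, for every $N$,
\begin{equation}
\liminf_{L\to\infty}\chi(L)\ge\chi_* .
\label{eq:chi}
\end{equation}

In Sec.~\ref{sec:vol}, we obtain a matching upper bound. Fix $m$, $m_\gamma$ and any $L_0>0$. Uniformly for $L\le L_0$ and bounded $\theta+2\pi k$, as $NL\to\infty$,
\begin{equation}
\frac{E_k(\theta)-E_0(0)}{L}=\frac{\chi_*}{2}(\theta+2\pi k)^2\left[1+O\Bigl(\frac{\ln(mNL)}{\sqrt{mNL}}\Bigr)\right].
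\label{eq:volindep}
\end{equation}
The leading term is independent of $L$. It is the value expected from the $1/N$ expansion on $\R^2$; what is new is that it holds on the twisted circle with a controlled error.

In Sec.~\ref{sec:cont}, we prove adiabatic continuity. Fix in addition any $\ell_1>0$. There is an $N_0$ such that, for all $N\ge N_0$, all $q$, and all $L$ with $\ell_1/N\le L\le L_0$,
\begin{equation}
E_0(\theta)<E_k(\theta)\qquad\text{for } |\theta|<\pi,\quad k\not\equiv0 \bmod Nq.
\label{eq:order}
\end{equation}
At $\theta=\pi$, exactly two branches, $k=0$ and $k=-1$, are lowest. Since $\ell_1$ can be arbitrarily small and $L_0$ arbitrarily large, this interval connects the semiclassical regime with the volume-independent one.

The comparison with Ref.~\cite{MTU} is summarized in the following table:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Ref.~\cite{MTU} & This paper\\ \hline
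Splitting of branches & first order in $m$, small $L$ & bound for all $m,L,N,q$\\ \hline
Volume independence & one-loop argument & Eq.~\eqref{eq:volindep}, any $m>0$\\ \hline
Lowest branch, $|\theta|<\pi$ & soft mass, small $L$ & any $m>0$, $\ell_1/N\le L\le L_0$, $N\ge N_0$\\ \hline
\end{tabular}
\end{center}
We take Abelian bosonization as given, in the form stated in Sec.~\ref{sec:boson}. No semiclassical or saddle-point approximation is made. We conclude in Sec.~\ref{sec:conclusion}, and two free-fermion estimates are given in Appendices~\ref{app:two} and~\ref{app:bdry}.

\section{Twisted Schwinger model on the covering circle}\label{sec:model}

In this section, we rewrite the model as a theory of one field on a circle of length $\ell=NL$. The merging of flavor and momentum labels is familiar from Refs.~\cite{Sul,MTU}. Here we keep the full gauge interaction.

\subsection{Hamiltonian and center symmetry}

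We consider $N$ Dirac fermions of charge $q$ and mass $m>0$, with $\psi^f(x+L)=\rme^{2\pi\im f/N}\psi^f(x)$. Flavor $f$ has momenta $2\pi(Ns+f)/\ell$ with $s\in\Z$, and every integer $n=Ns+f$ occurs once. We therefore label the two-component fermion modes $c_n$ by $n\in\Z$. Let $a$ be the constant mode of the spatial gauge field, and put
\begin{equation}
b=\frac{q\ell a}{2\pi},\qquad p_n=\frac{2\pi(n+b)}{\ell},\qquad h(p)=p\sigma_3-m\sigma_1,\qquad \omega(p)=\sqrt{p^2+m^2}.
\end{equation}
The lower eigenvector $u(p)$ of $h(p)$ is chosen with positive components, and $\Omega(b)$ is the Dirac sea in which these states are filled. After subtracting the energy of the sea on the infinite line, $\sum_nc_n^\dagger h(p_n)c_n$ becomes
\begin{equation}
H_D(b)=V(b)+\calK,\qquad \calK=\sum_n\omega(p_n)\calN_n,\qquad
V(b)=-\int\frac{\diff p}{2\pi}\ln\bigl|1-\rme^{-\ell\omega+2\pi\im b}\bigr|^2 .
\end{equation}
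Here $\calN_n$ counts particles and holes in mode $n$, so that $\calN=\sum_n\calN_n\le\calK/m$. The holonomy potential $V$ has zero average over a period, and its minimum is $V(1/2)=-W$.

Define $\rho_j=\sum_nc^\dagger_{n+j}c_n$. The electric charge density preserves flavor, so its Fourier modes are the $q\rho_j$ with $j\in N\Z$. Solving the Gauss law restricts us to neutral states and gives
\begin{equation}
H=H_D(b)-g\,\p_b^2+\calC,\qquad
\calC=g\sum_{j\in N\Z\setminus\{0\}}\Bigl(\frac{\rho_j^\dagger\rho_j}{j^2}-\frac1{|j|}\Bigr),\qquad
g=\frac{m_\gamma^2\ell}{8\pi}.
\label{eq:H}
\end{equation}
The subtraction in the Coulomb term $\calC$ is a constant. Convergence of the sum is shown in Sec.~\ref{sec:coulomb}.

The Hamiltonian commutes with the operator $\mathsf S$ that shifts $b$ by one and relabels the modes accordingly. This is the generator of the $\Z_{Nq}$ shift-center symmetry of Ref.~\cite{MTU}. We fix its phase by $\mathsf S\Omega=\Omega$. The large gauge transformation is $\mathsf S^{Nq}$, and it acts as $\rme^{\im\theta}$. Physical states thus fall into $Nq$ sectors,
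\begin{equation}
\mathsf S=\rme^{\im\vt},\qquad \vt=\frac{\theta+2\pi k}{Nq}.
\end{equation}
With this convention, infinitely heavy fermions leave the usual Maxwell spectrum $g\vt^2=e^2L(\theta+2\pi k)^2/8\pi^2$.

Let $\calE(\vt)$ be the lowest energy in a sector. We define $E_k(\theta)=\calE(\vt)$ and $\ve(\vt)=\calE(\vt)-\calE(0)$, which gives \eqref{eq:branches}. The function $\ve$ is continuous, and it depends on $q$ only through $m_\gamma$.

\subsection{Bosonization}\label{sec:boson}

We now apply one-flavor bosonization~\cite{Coleman,CJS,Manton,HH} on the covering circle. It gives a scalar $\phi=\sum_j\phi_j\rme^{2\pi\im jx/\ell}$ with $\rho_j^\dagger\rho_j=j^2|\phi_j|^2$ for $j\neq0$. The massless zero-mode energy is $(2\pi/\ell)(\nu+b-1/2)^2$, where the integer $\nu$ is half the axial charge, and the mass term changes $\nu$ by one. At fixed $\vt$, a wave function of $(\nu,b)$ is determined by a function of the real variable $\nu+b-1/2$. This variable is the momentum conjugate to a non-compact $\phi_0$, and $-\p_b^2$ becomes $\phi_0^2$. Hence the sector $\vt$ has the action
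\begin{equation}
S=\int\diff\tau\int_0^\ell\diff x\left[\frac{(\p_\mu\phi)^2}{8\pi}+\frac{m_\gamma^2}{8\pi}(P\phi)^2-z\cos(\phi+\vt)\right],
\quad P\phi(x)=\frac1N\sum_{f=1}^{N}\phi(x+fL).
\label{eq:boson}
\end{equation}
The field $\phi$ is real and periodic, and $P$ is the orthogonal projection onto the modes $j\in N\Z$. Note that the Boltzmann weight is positive for every $\theta$ and $k$.

We regularize \eqref{eq:boson} by keeping $|j|\le\Lambda$ and discretizing time. Then $z=(2m/\ell)\exp(\sum_{j=1}^\Lambda 1/j)$, which is independent of $e$ and $\vt$. The precise input from bosonization is the following. When the regulator is removed, and a constant independent of $\vt$ and $b$ is subtracted, the bosonic transfer matrix becomes the fermionic one. This holds both for dynamical $b$ and for a prescribed background $b(\tau)$. We do not rederive this standard equivalence; a mathematical proof of its free-fermion version on the plane is given in Ref.~\cite{BW}.

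\section{Correlation inequalities and fractional instantons}\label{sec:ineq}

On a finite time interval, the regularized path integral has the form
\begin{equation}
Z(\vt)=\int\diff\phi\,\exp\Bigl(-\tfrac12\phi\cdot A\phi+z\int_x\cos(\phi(x)+\vt)\Bigr)=\sum_{Q\in\Z}\widehat Z_Q\,\rme^{\im Q\vt},
\label{eq:Z}
\end{equation}
with a positive-definite matrix $A$. It is positive and even in $\vt$. The coefficient $\widehat Z_Q$ is the total weight of configurations with topological charge $Q/Nq$. Everything in this section holds for any such $A$ and any $z\ge0$.

\subsection{Duplicated variables}

We use Ginibre's method~\cite{Ginibre}, which was applied to sine-Gordon theories in Ref.~\cite{FP} and to phase-shifted couplings in Ref.~\cite{MMP}. Take two copies of the field and write them as $\phi_+\pm\phi_-$. The Gaussian weight factorizes, and
\begin{equation}
Z(\alpha+\beta)Z(\alpha-\beta)\propto\int\diff\phi_+\diff\phi_-\,
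\rme^{-\phi_+\cdot A\phi_+-\phi_-\cdot A\phi_-}\,
\rme^{2z\int_x\cos(\phi_++\alpha)\cos(\phi_-+\beta)} .
\label{eq:double}
\end{equation}
Expanding the last exponential, we obtain a positive superposition of products $F(\alpha)F(\beta)$ with real $F$. Thus \eqref{eq:double} is a positive-semidefinite kernel in $(\alpha,\beta)$. This has three consequences.

First, set $\alpha=\beta=\vt/2$, and denote the normalized average in \eqref{eq:double} by $\langle\!\langle\cdot\rangle\!\rangle$. The same expansion shows that $\langle\!\langle F(\phi_+)F(\phi_-)\rangle\!\rangle\ge0$ for real $F$. Under $A\to A+\lambda\,\zeta\zeta^{T}$ and under a change of $z$, we find
\begin{align}
\p_\lambda\ln\frac{Z(\vt)}{Z(0)}&=-2\langle\!\langle(\zeta\cdot\phi_+)(\zeta\cdot\phi_-)\rangle\!\rangle\le0,\nonumber\\
\p_z\ln\frac{Z(\vt)}{Z(0)}&=-2\int_x\langle\!\langle\sin(\phi_++\tfrac\vt2)\sin(\phi_-+\tfrac\vt2)\rangle\!\rangle\le0 .
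\label{eq:mono}
\end{align}
The ratio equals one at $z=0$, so $Z(\vt)\le Z(0)$. For a time interval of length $T_{\rm tot}$, we have $\ve(\vt)=-\lim T_{\rm tot}^{-1}\ln[Z(\vt)/Z(0)]$. Therefore $\ve$ is non-negative and non-decreasing in $m$ and $e$.

Second, the Cauchy--Schwarz inequality for the kernel reads $Z(\alpha+\beta)^2Z(\alpha-\beta)^2\le Z(2\alpha)Z(2\beta)Z(0)^2$. Taking logarithms and renaming the variables gives
\begin{equation}
\ve(\vt+\alpha)+\ve(\vt-\alpha)\le2\ve(\vt)+2\ve(\alpha).
\label{eq:subquad}
\end{equation}

Third, the Fourier matrix of the kernel is also positive semidefinite. Its entries are $\widehat Z_{(n+n')/2}\widehat Z_{(n-n')/2}$ for even $n-n'$. The diagonal entries give $\widehat Z_Q\ge0$, and the minor with $n,n'=Q\pm1$ gives
\begin{equation}
\widehat Z_{Q+1}\widehat Z_{Q-1}\ge r^2\,\widehat Z_Q^2,\qquad r\equiv\widehat Z_1/\widehat Z_0 .
\label{eq:RSD}
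\end{equation}
Equations~\eqref{eq:subquad} and \eqref{eq:RSD} are sine-Gordon versions of an inequality of Regev and Stephens-Davidowitz for Gaussians on lattices~\cite{RSD}.

\subsection{Instanton weight and $\theta$ dependence}

The number $r$ is the exact relative weight of one fractional instanton, and $r<1$ because $Z(\vt)>0$. Let us show that it controls the whole $\vt$ dependence.

The numbers $\mathsf p_Q=\widehat Z_Q/Z(0)$ form an even probability distribution, with $R\equiv Z(\vt)/Z(0)=\sum_Q\mathsf p_Q\cos Q\vt$. By \eqref{eq:RSD} and the inequality of arithmetic and geometric means, for any real $\alpha$,
\begin{equation}
\mathsf p_{Q+1}\cos^2\frac{Q\vt+\alpha}{2}+\mathsf p_{Q-1}\cos^2\frac{Q\vt-\alpha}{2}
\ \ge\ 2r\,\mathsf p_Q\cos\frac{Q\vt+\alpha}{2}\cos\frac{Q\vt-\alpha}{2}.
\end{equation}
Summing over $Q$ gives $1+R\cos(\alpha-\vt)\ge r(R+\cos\alpha)$. The best choice of $\alpha$ yields $1-rR\ge|r-R\rme^{\im\vt}|$. After squaring, this becomes $(1-r^2)(1-R^2)\ge4rR\sin^2(\vt/2)$, or
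\begin{equation}
\sinh\Bigl(\ln\frac{\widehat Z_0}{\widehat Z_1}\Bigr)\,\sinh\Bigl(\ln\frac{Z(0)}{Z(\vt)}\Bigr)\ \ge\ \sin^2\frac\vt2 .
\label{eq:sinh}
\end{equation}

This is our replacement for the dilute gas approximation. It is similar in form to the uncertainty relation for two unitary operators~\cite{MS}. For a dilute gas, $r\ll1$, it gives half of the usual free energy $2r(1-\cos\vt)$. For a dense gas with Gaussian $\mathsf p_Q$ of large variance $\sigma^2$, the two logarithms are $1/2\sigma^2$ and $\sigma^2\vt^2/2$, and it is saturated at small $\vt$. The latter property is what makes our bounds sharp at large $N$.

\section{Multi-branch structure for generic mass and $L$}\label{sec:lower}

In this section, we derive \eqref{eq:main}. We first use monotonicity to reduce the problem to free massive fermions on a finite cylinder, and then estimate $r$ there.

\subsection{Cutting the cylinder}

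Divide Euclidean time into slabs of length $T+2T_0$. We make two changes in \eqref{eq:boson}, both of which decrease $A$.
\begin{itemize}
\item We delete the time links between the slabs, which imposes Neumann boundary conditions as in Ref.~\cite{GRS}.
\item In each slab, we replace the photon mass term by $\bar\phi^2/2v$, where $v=4\pi/(m_\gamma^2\ell T)$ and $\bar\phi$ is the average of $\phi$ over the central part of length $T$. This decreases $A$ because $P$ retains the spatial zero mode, so that $\int(P\phi)^2\ge\ell T\bar\phi^2$.
\end{itemize}
The new matrix is still positive definite, and the slabs are now independent. By \eqref{eq:mono} and \eqref{eq:sinh},
\begin{equation}
\ve(\vt)\ge\frac{1}{T+2T_0}\ln\frac{Z_{\rm slab}(0)}{Z_{\rm slab}(\vt)}
\ge\frac1{T+2T_0}\arcsinh\Bigl(\frac{2r}{1-r^2}\sin^2\frac\vt2\Bigr),
\label{eq:slab}
\end{equation}
where $r$ refers to one slab.

Let $F(c)$ be the slab path integral at $m_\gamma=0$ and $\vt=0$, with $\bar\phi=c$ held fixed. It is $2\pi$-periodic, and $Z_{\rm slab}(\vt)=\int_\R\diff c\,\rme^{-(c-\vt)^2/2v}F(c)$. Taking Fourier coefficients, we find
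\begin{equation}
r=\rme^{-v/2}\,\langle\rme^{\im\bar\phi}\rangle_{m_\gamma=0}.
\label{eq:rfree}
\end{equation}
The average is in the sine-Gordon theory with compact zero mode. We can now remove the regulator and evaluate it with the free Hamiltonian $H_D(1/2)$.

\subsection{Weight of one fractional instanton}

Let the central part of the slab be $0\le\tau\le T$. Integration by parts gives
\begin{equation}
\rme^{\im\bar\phi}=\rme^{\im\phi_0(T)}\exp\Bigl(-\im\int_0^T\diff\tau\,\frac\tau T\,\dot\phi_0\Bigr).
\end{equation}
The second factor couples the fermions to a holonomy that moves by one unit, which we may take as $b(\tau)=1/2+\tau/T$. The first factor is the unitary relabeling of modes that takes $H_D(3/2)$ back to $H_D(1/2)$. Hence
\begin{equation}
\langle\rme^{\im\bar\phi}\rangle=\frac{\langle\Phi|\calT|\Phi\rangle}{\langle\Phi|\rme^{-T\calK}|\Phi\rangle},\qquad
\calT=\rme^{\im\phi_0}\,\mathrm{T}\exp\Bigl(-\int_0^T\diff\tau\,[H_D(b(\tau))+W]\Bigr).
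\label{eq:ratio}
\end{equation}
Here $\Phi\propto\rme^{-T_0\calK}|B\rangle$, and $|B\rangle$ is the Neumann state. Since $H_D(b)\ge-W$, we have $\|\calT\|\le1$.

Let us first replace $\Phi$ by $\Omega=\Omega(1/2)$. The potential $V+W$ has average $W$ and contributes $\rme^{-WT}$. The rest factorizes into two-level problems, one for each mode. Appendix~\ref{app:two} shows that mode $n$ contributes at least $\exp(-\int\diff\tau\,m^2\dot p_n^2/8\omega^5)$. We have $\dot p_n=2\pi/\ell T$, and the momenta $p_n(\tau)$ together sweep the real line exactly once. Therefore
\begin{equation}
-\ln|\langle\Omega|\calT|\Omega\rangle|\le WT+\frac{2\pi}{\ell T}\int_\R\diff p\,\frac{m^2}{8\omega^5}
=WT+\frac{\pi}{3m^2\ell T}.
\label{eq:amp}
\end{equation}

Next, normalize $\Phi=\Omega+\Phi_\perp$ with $\Phi_\perp\perp\Omega$. Appendix~\ref{app:bdry} shows that
\begin{equation}
\|\Phi_\perp\|\le\eta\equiv(1+m\ell)\,\rme^{-mT_0}
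\label{eq:eta}
\end{equation}
whenever $\eta\le1/4$, which is guaranteed by $r_*>0$. The numerator of \eqref{eq:ratio} has modulus at least $|\langle\Omega|\calT|\Omega\rangle|-2\eta-\eta^2$, and the denominator is at most $1+\eta^2$. The ratio is non-negative by \eqref{eq:rfree}, so it is at least $|\langle\Omega|\calT|\Omega\rangle|-4\eta$. Finally,
\begin{equation}
\frac v2+\frac{\pi}{3m^2\ell T}=\frac{2\pi}{\ell T}\Bigl(\frac1{m_\gamma^2}+\frac1{6m^2}\Bigr)=\frac1{2\kappa T}.
\end{equation}
We conclude that $r\ge r_*$. Substituting this into \eqref{eq:slab} proves \eqref{eq:main}.

\subsection{Center symmetry and topological susceptibility}

By \eqref{eq:main}, $\ve(\vt)>0$ unless $\vt\in2\pi\Z$. Each branch therefore has minimal period exactly $2\pi Nq$ in $\theta$, for every $m>0$ and $L$. At $\theta=0$, all ground states have $\mathsf S=1$, so the center symmetry is unbroken. The $k$-th power of the Polyakov loop maps this sector to sector $\pm k$. Its correlator decays at a rate of at least $\ve(2\pi k/Nq)$, which is positive for $k\not\equiv0\bmod Nq$.

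For large $m\ell$, we choose $T=\sqrt{\ell/m}$ and fix $T_0$ by $4\eta=(m\ell)^{-2}$. Then $T_0=O(\ln\ell)$, the quantity $1/2\kappa T$ is of order $\ell^{-3/2}$, and $WT$ is exponentially small. This gives $2r_*/(1-r_*^2)=2\kappa T\,[1+O(\ell^{-1/2})]$. Using the concavity of $\arcsinh$, we obtain
\begin{equation}
\ve(\vt)\ge\Bigl(1-C\frac{\ln m\ell}{\sqrt{m\ell}}\Bigr)\frac1T\arcsinh\Bigl(2\kappa T\sin^2\frac\vt2\Bigr),
\qquad T=\sqrt{\ell/m},
\label{eq:lowerlarge}
\end{equation}
where $C$ depends only on $m/m_\gamma$.

Define $\chi(L)=\liminf_{\theta\to0}2[E_0(\theta)-E_0(0)]/L\theta^2$. Taking $\vt\to0$ in \eqref{eq:lowerlarge} gives $\chi(L)\ge\chi_*(1-C\ln(m\ell)/\sqrt{m\ell})$, and \eqref{eq:chi} follows. No large-$N$ limit was used. Thus, even for one flavor at strong coupling, the fermions screen a weak static field by no more than the one-loop amount.

\section{Volume independence in $N\to\infty$ limit}\label{sec:vol}

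We now derive an upper bound from the Hamiltonian \eqref{eq:H}. From here on, we assume $\ell\ge\ell_1$ and $L\le L_0$. Constants $C$, and those implied by $O(\cdot)$, depend only on $m$, $m_\gamma$, $\ell_1$ and $L_0$. All states are normalized.

\subsection{Coulomb interaction and number of excitations}\label{sec:coulomb}

We use a standard estimate for fermion bilinears (see Lemma~3.1 of Ref.~\cite{BPS}). If the one-particle matrix $M$ has Hilbert--Schmidt norm $\|M\|_2$, then
\begin{equation}
\|{:}c^\dagger Mc{:}\,\Psi\|\le C\|M\|_2\,\langle\calN+1\rangle_\Psi^{1/2},
\label{eq:HS}
\end{equation}
where normal ordering refers to $\Omega(b)$.

Let $O$ be the rotation, in each mode, from the massless eigenvectors to the massive ones. Its angle has magnitude $\frac12\arctan(m/|p_n|)$, so $\|O-1\|_2^2\le C(1+m\ell)$. Let $\tilde\rho_j$ be the conjugate of $\rho_j$ by this rotation. Massless bosonization gives
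\begin{equation}
\tilde\rho_j=\sqrt{|j|}\,(d_j+d_{-j}^\dagger),\qquad
\frac{2\pi|j|}{\ell}\,d_j^\dagger d_j\le\sum_n|p_n|\calN_n\le\calK,
\end{equation}
with canonical bosonic oscillators $d_j$. Since $\|d^\dagger\Psi\|^2=1+\|d\Psi\|^2$, the norm $\|\tilde\rho_j\Psi\|/\sqrt{|j|}$ differs from one by at most $\|d_j\Psi\|+\|d_{-j}\Psi\|$.

The difference $\rho_j-\tilde\rho_j$ is a bilinear with Hilbert--Schmidt norm at most $2\|O-1\|_2$. It has no expectation value in the sea, because it changes $n$. Applying \eqref{eq:HS} and writing $j=Ns$, we get
\begin{equation}
\left|\frac{\|\rho_j\Psi\|}{\sqrt{|j|}}-1\right|\le\Delta_s\equiv C\Bigl(\frac{L}{|s|}\Bigr)^{1/2}\langle\calK+m\rangle_\Psi^{1/2}.
\label{eq:rho}
\end{equation}
The corresponding term of $\langle\calC\rangle$ is $m_\gamma^2L/(8\pi|s|)$ times a number between $-2\Delta_s$ and $2\Delta_s+\Delta_s^2$. The sum over $s$ converges absolutely, and
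\begin{equation}
-CL^{3/2}\langle\calK+m\rangle^{1/2}\le\langle\calC\rangle\le CL^{3/2}\langle\calK+m\rangle .
\label{eq:formbound}
\end{equation}

The operator $H_0=H_D-g\p_b^2$ has discrete spectrum at each $\vt$. Indeed, in the particle-hole basis, $\p_b$ acquires only a bounded connection, $b$ runs over one period, and $\calK$ has finitely many states below any energy. By \eqref{eq:formbound}, $H=H_0+\calC$ is well defined as a quadratic form and also has discrete spectrum.

Let us use $\Omega(b)$ as a trial state at $\vt=0$. With $\gamma(p)\equiv|u'(p)|=m/2\omega^2$, its kinetic energy is $g(2\pi/\ell)\int\gamma^2\diff p=\pi m_\gamma^2/32m$. Together with \eqref{eq:formbound}, this gives $\calE(0)\le C$. For a true ground state $\Psi$ at $\vt=0$, it follows that
\begin{equation}
\langle\calK\rangle+g\|\p_b\Psi\|^2\le C+W+C\langle\calK+m\rangle^{1/2}.
\end{equation}
Since $W\le\pi/6\ell$, we conclude that
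\begin{equation}
|\calE(0)|\le C,\qquad\langle\calN\rangle\le C,\qquad\|\p_b\Psi\|\le C\ell^{-1/2},\qquad\|\rho_j\Psi\|\le C|j|^{1/2}.
\label{eq:apriori}
\end{equation}
The interacting vacuum thus contains a bounded number of excitations of the free massive sea, however large $N$ is. Its energy per flavor and per unit length differs from the free value on the line by $O(1/NL)$. This is volume independence at the leading order. The $\theta$ dependence of the energy is only of order $1/N$, and needs a further step.

\subsection{Upper bound on the branch energies}

We build a trial state in the sector $\vt$ by switching on an electric field and polarizing the sea. Let $\bar u=u'/\gamma$ be the upper eigenvector of $h$, and define
\begin{equation}
\Psi_\vt=\rme^{\im\vt(b+Y)}\Psi,\qquad Y=\sum_nc_n^\dagger y(p_n)c_n,\qquad
y=\frac{3\lambda m^2\gamma}{2\omega}\,(u\bar u^T+\bar uu^T),
\end{equation}
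with $\lambda=m_\gamma^2/(m_\gamma^2+6m^2)$. The operator $Y$ commutes with $\mathsf S$, so $\Psi_\vt$ lies in the right sector. It is bounded because $y=O(\omega^{-3})$, and the trial energy has a convergent expansion in $\vt$. The linear term vanishes, since $\calE(\vt)\ge\calE(0)$ for both signs of $\vt$.

There are three contributions to the coefficient of $\vt^2$. To evaluate them, we use $\int\diff p\,\gamma^2/\omega=1/3m^2$. Replacing $(2\pi/\ell)\sum_n$ by $\int\diff p$ below causes errors $O(1/\ell)$.

\begin{itemize}
\item \emph{Dirac energy.} The coefficient is the expectation value of the bilinear $\frac12[Y,[H_D,Y]]$. Its value in the sea is $\sum_n2\omega\,(3\lambda m^2\gamma/2\omega)^2$, and its Hilbert--Schmidt norm is $O(\sqrt\ell)$. By \eqref{eq:HS} and \eqref{eq:apriori}, the contribution is $3\ell m^2\lambda^2/4\pi+O(\sqrt\ell)$.

\item \emph{Electric zero mode.} Conjugation turns $-\im\p_b$ into
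\begin{equation}
-\im\p_b+\vt(1+\p_bY)-\tfrac{\im}{2}\vt^2[Y,\p_bY]+O(\vt^3).
\end{equation}
Since $u^Ty'u=-3\lambda m^2\gamma^2/\omega$, the value of $\p_bY$ in the sea is $-\lambda+O(1/\ell)$. Its Hilbert--Schmidt norm is $O(\ell^{-1/2})$. The commutator $[Y,\p_bY]$ has operator norm $O(1)$, and it enters multiplied by $\|\p_b\Psi\|=O(\ell^{-1/2})$. The contribution is $g(1-\lambda)^2+O(\sqrt\ell)$.

\item \emph{Coulomb energy.} Both $[Y,\rho_j]$ and $[Y,[Y,\rho_j]]$ have vanishing value in the sea, and Hilbert--Schmidt norm $O(\sqrt\ell)$ uniformly in $j$. The contribution is therefore at most
\begin{equation}
Cg\sum_{j\in N\Z\setminus\{0\}}\frac{\ell+\sqrt{\ell|j|}}{j^2}\le C(L^2+L^{3/2})=O(1).
\end{equation}
\end{itemize}
The leading terms add up to $(\ell/8\pi)[m_\gamma^2(1-\lambda)^2+6m^2\lambda^2]=\kappa/2$. Hence
\begin{equation}
\limsup_{\vt\to0}\frac{2\ve(\vt)}{\vt^2}\le\kappa_+\equiv\kappa\Bigl(1+\frac{C}{\sqrt{m\ell}}\Bigr).
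\end{equation}

Equation~\eqref{eq:subquad} extends this local statement to all $\vt$. The continuous function
\begin{equation}
G(\vt)=\tfrac12\kappa_+\vt^2-\ve(\vt)
\label{eq:G}
\end{equation}
satisfies $G(\vt+\alpha)+G(\vt-\alpha)-2G(\vt)\ge\kappa_+\alpha^2-2\ve(\alpha)$. Its lower second symmetric derivative is non-negative, so $G$ is convex. It is also even and vanishes at the origin. Therefore $G\ge0$, that is,
\begin{equation}
\ve(\vt)\le\tfrac12\kappa_+\vt^2\qquad\text{for all }\vt.
\label{eq:upper}
\end{equation}

\subsection{Branch energies at large $N$}

For bounded $\theta+2\pi k$, we have $\vt=O(1/N)=O(1/\ell)$. The argument of $\arcsinh$ in \eqref{eq:lowerlarge} is then $O(\ell^{-1/2})$. Thus the lower bound \eqref{eq:lowerlarge} and the upper bound \eqref{eq:upper} both equal $\kappa\vt^2/2$, up to a relative error $O(\ln\ell/\sqrt\ell)$. Since $\kappa\vt^2=L\chi_*(\theta+2\pi k)^2$, this proves \eqref{eq:volindep}.

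Let us compare with \eqref{eq:MTU}. Extrapolated to large $N$ at fixed $L$, that formula would give $\chi=2m/(N^2q^2L)$. The true value $\chi_*$ is of order $1/N$ and independent of $L$, with the quadratic branches familiar from Ref.~\cite{Witten}. It interpolates between $3m^2/(2\pi Nq^2)$ for light fermions and $e^2/4\pi^2$ for heavy ones.

\section{Adiabatic continuity and level crossing at $\theta=\pi$}\label{sec:cont}

In this section, we show that, for sufficiently large $N$,
\begin{equation}
\ve(\vt)<\ve(\vt')\qquad\text{whenever}\quad0\le\vt\le\frac\pi N,\quad\vt<\vt'\le\pi .
\label{eq:claim}
\end{equation}
This implies \eqref{eq:order}. Indeed, for $|\theta|<\pi$, the angle $\theta/Nq$ is closer to $2\pi\Z$ than any other $(\theta+2\pi k)/Nq$. At $\theta=\pi$, exactly $k=0$ and $k=-1$ are closest. These two branches are exchanged by charge conjugation, which is therefore spontaneously broken. We treat large and bounded $NL$ separately.

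\subsection{Large $NL$}

By Sec.~\ref{sec:vol}, there is an $\ell_2$ with the following property. For $\ell\ge\ell_2$ and $0\le\vt\le4\pi/N\le\pi$, the right-hand side of \eqref{eq:lowerlarge} is at least $\frac38\kappa_+\vt^2$. On this interval, $0\le G(\vt)\le\kappa_+\vt^2/8$.

By convexity, the one-sided derivatives of $G$ at $0<\vt\le2\pi/N$ are at most $G(2\vt)/\vt\le\kappa_+\vt/2$. Those of $\ve$ are then at least $\kappa_+\vt/2$, and $\ve$ is strictly increasing on $[0,2\pi/N]$.

It remains to exclude the distant branches. The right-hand side of \eqref{eq:lowerlarge} increases on $[0,\pi]$. For $2\pi/N\le\vt'\le\pi$, we therefore have
\begin{equation}
\ve(\vt')\ge\frac38\kappa_+\Bigl(\frac{2\pi}N\Bigr)^2>\frac12\kappa_+\Bigl(\frac\pi N\Bigr)^2\ge\ve\Bigl(\frac\pi N\Bigr).
\end{equation}
This proves \eqref{eq:claim} for $\ell\ge\ell_2$.

\subsection{Bounded $NL$}

Now let $\ell_1\le\ell\le\ell_2$. Then $L\le\ell_2/N$, and \eqref{eq:formbound} shows that $\calC$ is a form perturbation of $H_0$ of relative size $O(N^{-3/2})$.

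We first show that the lowest eigenvalue of $H_0$ at $\vt=0$ is simple. Regard $H_0$ as an operator with $b\in\R$, whose Bloch sectors are labeled by $\vt$. It conserves each occupation number $c_n^\dagger c_n\in\{0,1,2\}$.

When all of them equal one, each mode is a spin with Hamiltonian $p_n\sigma_3-m\sigma_1$. In the basis of $b$ and the $\sigma_3$ eigenvalues, the imaginary-time kernel is strictly positive, because $b$ diffuses and each spin flips at the rate $m>0$. By the Perron--Frobenius theorem, the bottom of this spectrum is attained at $\vt=0$ and is a simple eigenvalue there.

In any other occupation sector, some modes are empty or doubly occupied, and $h$ acts on them as zero. Replace each such mode by the $b$-independent spinor with $\sigma_1=1$. This produces a state of the first kind, whose mean energy is lower by $m$ for each replaced mode. Thus the other sectors lie at least $m$ higher.

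The lowest eigenvalue is therefore simple. By continuity, its gap is bounded below on the compact interval $[\ell_1,\ell_2]$.

Conjugation with $\rme^{\im\vt b}$ maps all sectors to $\vt=0$ and replaces $-\p_b^2$ by $(-\im\p_b+\vt)^2$. We can then apply analytic perturbation theory for forms~\cite{Kato} to both $\vt$ and $\calC$. For large $N$, the function $\ve$ is analytic and uniformly bounded in a complex disc around $\vt=0$, whose radius is independent of $N$ and $\ell$. Its third derivative is thus uniformly bounded in a smaller disc.

On the other hand, \eqref{eq:main} gives $\ve(\vt)\ge c\sin^2(\vt/2)$, with $c>0$ uniform on $[\ell_1,\ell_2]$. In particular, $\ve''(0)\ge c/2$. Hence $\ve'>0$ on an interval $(0,\vt_1]$ independent of $N$ and $\ell$, while $\ve\ge c\sin^2(\vt_1/2)$ on $[\vt_1,\pi]$. Since $\ve(\pi/N)=O(N^{-2})$, we obtain \eqref{eq:claim} for large $N$. This completes the proof of \eqref{eq:order}.

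In both cases, $\ve$ has nonzero slope at $\vt=\pi/Nq$. The ground-state energy therefore has a cusp at $\theta=\pi$ throughout $\ell_1/N\le L\le L_0$.

\section{Conclusion and Outlook}\label{sec:conclusion}

For the twisted charge-$q$ $N$-flavor Schwinger model at arbitrary fermion mass, we have obtained
\begin{itemize}
\item an inequality between the instanton weight and the $\theta$ dependence, valid at any instanton density,
\item an explicit positive splitting of the $Nq$ branches at $\theta=0$, for all parameters,
\item the lower bound $\chi_*$ on the large-volume susceptibility, for every $N$,
\item volume independence of the $\theta$ dependence, with an error estimate,
\item adiabatic continuity for all $\theta$ at large but finite $N$.
\end{itemize}
We close with what remains open.

{\it Small $N$}: The ordering \eqref{eq:order} for all $|\theta|<\pi$ is proved only for $N\ge N_0$, and we have not evaluated $N_0$. At smaller $N$, our bound and the continuity of $\ve$ give it only near $\theta=0$. Our statements also concern the ordering of branches. We have not studied the spectrum within a branch in general.

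{\it Area law on $\R^2$}: At fixed $N$ and $\vt$, the bound \eqref{eq:main} does not grow with $L$, so it does not prove a nonzero string tension on the plane. That would require cutting space as well as time. The inequality \eqref{eq:sinh} applies unchanged to the resulting rectangles, but $r$ must be estimated there.

{\it Other theories}: Section~\ref{sec:ineq} uses only a Gaussian field with a cosine interaction of positive fugacity. It therefore applies to other Coulomb gases of topological objects. Correlation inequalities have a long history in Abelian gauge theories~\cite{BFS}, and it would be interesting to use \eqref{eq:sinh} in Abelianized gauge theories on $\R^3\times S^1$.

\appendix

\section{Two-level amplitude in a moving holonomy}\label{app:two}

Let $\psi(\tau)\in\R^2$ solve $\dot\psi=-(h+\omega)\psi$ along a path $p(\tau)$, with $\psi(0)=u(p(0))$. Both components stay positive. Write $u=(\sqrt w,\sqrt{1-w})$ with $w=(1-p/\omega)/2$. By concavity of the logarithm,
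\begin{equation}
\ln(u\cdot\psi)\ge J\equiv w\ln\frac{\psi_1}{\sqrt w}+(1-w)\ln\frac{\psi_2}{\sqrt{1-w}},\qquad J(0)=0 .
\end{equation}
Define $\xi$ by $\rme^\xi=\psi_1\sqrt{1-w}/(\psi_2\sqrt w)$. Using $\sqrt{w(1-w)}=m/2\omega$, the equation of motion gives
\begin{equation}
\dot J=\frac{m^2}{\omega}(\cosh\xi-1)+\dot w\,\xi\ \ge\ \frac{m^2}{2\omega}\xi^2+\dot w\,\xi\ \ge\ -\frac{\omega\dot w^2}{2m^2}.
\end{equation}
Since $\dot w=-m^2\dot p/2\omega^3$, we obtain
\begin{equation}
u(p(T))\cdot\psi(T)\ge\exp\Bigl(-\int_0^T\diff\tau\,\frac{m^2\dot p^2}{8\omega^5}\Bigr).
\end{equation}
This is the estimate used in \eqref{eq:amp}. It does not require the path to be slow.

\section{Neumann boundary state}\label{app:bdry}

The free-fermion boundary states used here are known~\cite{GZ,AKL}. We recall their form in order to derive \eqref{eq:eta}.

The Neumann state is the constant wave functional of $\phi$. It is thus the neutral state annihilated by the axial charge density. Decompose the Dirac field at $b=1/2$ into two Majorana fields $\lambda_1,\lambda_2$. The axial density is proportional to $\lambda_{1\rm R}\lambda_{2\rm R}-\lambda_{1\rm L}\lambda_{2\rm L}$. It annihilates the state $|\widehat B\rangle$ with opposite gluing signs, $\lambda_{1\rm R}=\im\lambda_{1\rm L}$ and $\lambda_{2\rm R}=-\im\lambda_{2\rm L}$. Hence $|B\rangle$ is the neutral component of $|\widehat B\rangle$.

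For each Majorana field and each $p=(2n+1)\pi/\ell>0$, the modes $\pm p$ with even fermion number form a two-level system. Its Hamiltonian is equivalent to $h(p)$, with level spacing $2\omega$. The two gluing signs select the two eigenvectors of the mass term, $\sigma_1=\pm1$. Their probabilities to be in the lower level are $(1\pm m/\omega)/2$. The projection onto neutral states commutes with $\calK$, fixes $\Omega$, and does not increase norms. Therefore
\begin{equation}
1+\|\Phi_\perp\|^2\le\prod_{p>0}\Bigl(1+\frac{\omega-m}{\omega+m}\rme^{-4T_0\omega}\Bigr)\Bigl(1+\frac{\omega+m}{\omega-m}\rme^{-4T_0\omega}\Bigr).
\end{equation}
We use $2\omega\ge m+p$, together with $\sum_{p>0}\rme^{-2T_0p}\le\ell/4\pi T_0$ and $\sum_{p>0}p^{-2}=\ell^2/8$. This gives
\begin{equation}
\ln(1+\|\Phi_\perp\|^2)\le\sum_{p>0}\Bigl(2+\frac{4m^2}{p^2}\Bigr)\rme^{-4T_0\omega}
\le\rme^{-2mT_0}\Bigl(\frac{\ell}{2\pi T_0}+\frac{m^2\ell^2}{2}\Bigr).
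\end{equation}
If $\eta\le1/4$, then $mT_0>1$, and the right-hand side is at most $\eta^2/2$. Hence $\|\Phi_\perp\|^2\le\rme^{\eta^2/2}-1\le\eta^2$.

\begin{thebibliography}{99}

\bibitem{DU} G.~V.~Dunne and M.~\"Unsal, \emph{New nonperturbative methods in quantum field theory: from large-$N$ orbifold equivalence to bions and resurgence}, Ann. Rev. Nucl. Part. Sci. {\bf 66} (2016) 245.

\bibitem{HM} Y.~Hamada and T.~Misumi, \emph{Adiabatic continuity in a partially reduced twisted Eguchi-Kawai model with one adjoint Dirac fermion}, arXiv:2604.17848.

\bibitem{SS} M.~A.~Shifman and A.~V.~Smilga, \emph{Fractons in twisted multiflavor Schwinger model}, Phys. Rev. D {\bf 50} (1994) 7659, hep-th/9407007.

\bibitem{MTU} T.~Misumi, Y.~Tanizaki and M.~\"Unsal, \emph{Fractional $\theta$ angle, 't~Hooft anomaly, and quantum instantons in charge-$q$ multi-flavor Schwinger model}, JHEP {\bf 07} (2019) 018, arXiv:1905.05781.

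\bibitem{FS} J.~Fr\"ohlich and E.~Seiler, \emph{The massive Thirring-Schwinger model (QED$_2$): convergence of perturbation theory and particle structure}, Helv. Phys. Acta {\bf 49} (1976) 889.

\bibitem{HHI} J.~E.~Hetrick, Y.~Hosotani and S.~Iso, \emph{The massive multi-flavor Schwinger model}, Phys. Lett. B {\bf 350} (1995) 92, hep-th/9502113.

\bibitem{Cuomo} G.~Cuomo, R.~Dempsey, A.~Katsevich, I.~R.~Klebanov, I.~V.~Kochergin, S.~S.~Pufu and B.~T.~S{\o}gaard, \emph{The two-flavor Schwinger model at 50: Solving Coleman's puzzles}, arXiv:2605.08042.

\bibitem{Sul} T.~Sulejmanpasic, \emph{Global symmetries, volume independence and continuity}, Phys. Rev. Lett. {\bf 118} (2017) 011601, arXiv:1610.04009.

\bibitem{HU} Y.~Hayashi and M.~\"Unsal, \emph{From self-dual to physical $\mathbb{C}P^{N-1}$: anomalies, boundary Stokes phenomenon, and global structure of $\theta$-vacua}, arXiv:2608.30160.

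\bibitem{Coleman} S.~Coleman, \emph{Quantum sine-Gordon equation as the massive Thirring model}, Phys. Rev. D {\bf 11} (1975) 2088.

\bibitem{CJS} S.~Coleman, R.~Jackiw and L.~Susskind, \emph{Charge shielding and quark confinement in the massive Schwinger model}, Annals Phys. {\bf 93} (1975) 267.

\bibitem{Manton} N.~S.~Manton, \emph{The Schwinger model and its axial anomaly}, Annals Phys. {\bf 159} (1985) 220.

\bibitem{HH} J.~E.~Hetrick and Y.~Hosotani, \emph{QED on a circle}, Phys. Rev. D {\bf 38} (1988) 2621.

\bibitem{BW} R.~Bauerschmidt and C.~Webb, \emph{The Coleman correspondence at the free fermion point}, arXiv:2010.07096.

\bibitem{Ginibre} J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Commun. Math. Phys. {\bf 16} (1970) 310.

\bibitem{FP} J.~Fr\"ohlich and Y.~M.~Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Commun. Math. Phys. {\bf 59} (1978) 235.

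\bibitem{MMP} A.~Messager, S.~Miracle-Sol\'e and C.~Pfister, \emph{Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model}, Commun. Math. Phys. {\bf 58} (1978) 19.

\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. {\bf 31} (2017) 749.

\bibitem{MS} S.~Massar and P.~Spindel, \emph{Uncertainty relation for the discrete Fourier transform}, Phys. Rev. Lett. {\bf 100} (2008) 190401.

\bibitem{GRS} F.~Guerra, L.~Rosen and B.~Simon, \emph{Boundary conditions for the $P(\phi)_2$ Euclidean field theory}, Ann. Inst. H. Poincar\'e A {\bf 25} (1976) 231.

\bibitem{BPS} N.~Benedikter, M.~Porta and B.~Schlein, \emph{Mean-field evolution of fermionic systems}, Commun. Math. Phys. {\bf 331} (2014) 1087.

\bibitem{Witten} E.~Witten, \emph{Instantons, the quark model, and the $1/N$ expansion}, Nucl. Phys. B {\bf 149} (1979) 285.

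\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966), Chap.~VII, \S4.

\bibitem{BFS} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, \emph{Diamagnetic and critical properties of Higgs lattice gauge theories}, Nucl. Phys. B {\bf 152} (1979) 521.

\bibitem{GZ} S.~Ghoshal and A.~B.~Zamolodchikov, \emph{Boundary $S$ matrix and boundary state in two-dimensional integrable quantum field theory}, Int. J. Mod. Phys. A {\bf 9} (1994) 3841.

\bibitem{AKL} M.~Ameduri, R.~Konik and A.~LeClair, \emph{Boundary sine-Gordon interactions at the free fermion point}, Phys. Lett. B {\bf 354} (1995) 376.

\end{thebibliography}
\end{document}
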